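# The mass formula beyond almost Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh extended the Hein–LeBrun mass formula from Kähler to almost Kähler ALE manifolds, assuming a decay condition on ∇J. We show that this condition is automatic in every dimension. In dimension four we remove the almost Kähler condition itself. For every ALE metric on the same manifolds we prove a sharp mass inequality. It is an identity for a dense set of metrics, and it reduces to Ghosh's formula in the almost Kähler case. As a consequence, scalar-flat Kähler metrics minimize mass among metrics of nonnegative scalar curvature with the same periods. We also obtain a Penrose-type inequality for all asymptotically Euclidean metrics of nonnegative scalar curvature on 4-manifolds with b₁ = b₊ = 0. Finally, we show that the Hein–LeBrun Penrose inequality fails for almost Kähler metrics in every even dimension at least six.

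## 1. Introduction

### Conventions

Let $(M,g)$ be complete and connected, of dimension $n=2m\ge4$, with scalar curvature $s$. It is *ALE of order* $\tau>0$ if, outside a compact set, $M$ is identified with $(\mathbb R^n\setminus B)/\Gamma$ and $g-\delta=O_\infty(r^{-\tau})$. Here $\Gamma\subset O(n)$ is finite and acts freely on the sphere, and $u=O_\infty(r^{-\tau})$ means $\partial^ku=O(r^{-\tau-k})$ for all $k$. It is *AE* if $\Gamma$ is trivial. Lowering $\tau$ if necessary, we always take $\tau<n-2$.

Write $S_R=\{r=R\}$, and let $M_R$ be the compact region it bounds. We say *the mass is defined* if $\tau>m-1$ and $s\in L^1$. In that case
$$
\mathfrak m(g)=\frac{\kappa_m}{4\pi}\lim_{R\to\infty}U_R(g),\qquad 
U_R(g)=\int_{S_R}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j,\qquad 
\kappa_m=\frac{(m-1)!}{(2m-1)\pi^{m-1}} .
$$
In particular $\kappa_2=1/(3\pi)$. Pairings $\langle c,\cdot\rangle$ use the isomorphism $H^2_c(M;\mathbb R)\cong H^2(M;\mathbb R)$. The standard symplectic form is $\omega_0$, with $|\omega_0|^2=m$. On functions $\Delta=\operatorname{div}\operatorname{grad}$, and $\Delta_H$ is the Hodge Laplacian.

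### Previous results

Ghosh [G] proved that if $(M,g,J,\omega)$ is almost Kähler, the mass is defined, and $|\nabla J|^2\in L^1$, then
$$
\mathfrak m(g)=\frac{\kappa_m}{4\pi}\int_M\Big(s+\tfrac12|\nabla\omega|^2\Big)dv-\frac{\kappa_m}{(m-1)!}\langle c_1(J),[\omega]^{m-1}\rangle. \tag{1}
$$
The Kähler case is due to Hein and LeBrun [HL, L2]. They deduced that an AE Kähler manifold with $s\ge0$ has a compact effective canonical divisor $D$ with
$$
\mathfrak m(g)\ge\kappa_m\operatorname{vol}(D). \tag{2}
$$
Ghosh extended (2) to almost Kähler 4-manifolds with $|\nabla J|^2=O(r^{-\eta})$, $\eta>4$.

ALE metrics with $s\geq0$ can have negative mass [L0]. Outside almost Kähler geometry, sharp lower bounds for nontrivial $\Gamma$ were known under a spin condition, by Nakajima and Dahl [N, Da], and under toric symmetry, by Alaee, Khuri and Kunduri [AKK].

### New results

**Theorem A.** *Let $(M,g,J,\omega)$ be almost Kähler and ALE of order $\tau$. After an orthogonal change of coordinates, $\Gamma\subset U(m)$ and $\omega-\omega_0=O_\infty(r^{-\tau})$. Hence $|\nabla^kJ|=O(r^{-\tau-k})$ for all $k\geq1$. Formula (1) holds whenever the mass is defined.*

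The decay argument works on each end separately. It shows that the hypotheses on $\nabla J$ and $\nabla^2J$ can be deleted from all the ALE theorems of [G].

Our main theorem concerns arbitrary metrics in dimension four. Its hypothesis involves only the manifold and its chart at infinity.

**Definition.** A pair $(M^4,c)$ with $c\in H^2(M;\mathbb R)$ is *admissible* if $M=W\#N$ and $c=c_1(W)+\sum_j\pm e_j$, where:

* $W$ has one end, $(\mathbb C^2\setminus B)/\Gamma$ with $\Gamma\subset U(2)$, and carries a symplectic form equal to $\omega_0$ near infinity;
* $N$ is closed and oriented with $b_1=b_+=0$, and $\{e_j\}$ is a basis of $H^2(N;\mathbb Z)/\text{torsion}$ with $e_i\cdot e_j=-\delta_{ij}$. Such a basis exists by Donaldson's theorem [Do].

If $M$ carries some almost Kähler ALE structure, then $(M,c_1)$ is admissible with $N=S^4$. This follows from Theorem A and the cut-off in §4.3.

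Let $g$ be an ALE metric on $M$ in the given chart. Let $\omega$ be a closed self-dual 2-form tending to $\omega_0$ at infinity. Put
$$
Z=\{\omega=0\},\qquad f=\frac{|\omega|}{\sqrt2},\qquad \hat g=fg,\qquad Q=sf+\frac{|\nabla\omega|^2}{2f},
$$
with $Q=0$ on $Z$. On $M\setminus Z$ the pair $(\hat g,\omega)$ is almost Kähler. Let $J$ be its almost complex structure.

A *$J$-curve* is a closed integer-multiplicity rectifiable 2-current in $M\setminus Z$, possibly zero, whose tangent planes are positively oriented complex lines. By [RT], it is a locally finite sum of $J$-holomorphic curves with positive multiplicities. We set $\operatorname{Area}(C)=\int_C\omega$, which is its area in the metric $\hat g$. We say $C$ is *dual* to a class $a\in H^2(M\setminus Z;\mathbb R)$ if $\int_C\alpha=\int a\wedge\alpha$ for all closed $\alpha$ with compact support in $M\setminus Z$.

**Theorem B.** *Let $(M,c)$ be admissible, and let $g$ be any ALE metric on $M$ whose mass is defined. There is a closed self-dual form $\omega$ tending to $\omega_0$. For every such form, $Q\in L^1$, and there is a $J$-curve $C$, bounded in $M$ and dual to $\frac12(c-c_1(J))$, such that*
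$$
\boxed{\ \mathfrak m(g)\ \ge\ \frac1{12\pi^2}\int_M\Big(sf+\frac{|\nabla\omega|^2}{2f}\Big)dv-\frac{\langle c,[\omega]\rangle}{3\pi}+\frac{2}{3\pi}\operatorname{Area}(C).\ } \tag{3}
$$
*Equality holds if $\omega$ is transverse to the zero section of $\Lambda^+$, and in particular if $Z=\emptyset$. Transversality can be achieved by an arbitrarily $C^\infty$-small compactly supported perturbation of $(g,\omega)$.*

If $(g,\omega)$ is almost Kähler and $c=c_1(J)$, then $f=1$ and $C=0$, and we recover (1).

**Corollary C.** *In Theorem B, if $s\ge0$, then*
$$
\mathfrak m(g)\ge-\frac1{3\pi}\langle c,[\omega]\rangle .
$$
*Equality holds if and only if $g$ is scalar-flat Kähler with Kähler form $\omega$ and $c=c_1(J)$.*

For example, consider the total space of $\mathcal O(-k)\to\mathbb{CP}^1$, with its standard end and zero section $E$. Every ALE metric on it with $s\ge0$ whose mass is defined satisfies $\mathfrak m\ge\frac{2-k}{3\pi k}\int_E\omega$. LeBrun's negative-mass metrics [L0] attain this bound.

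**Corollary D (Penrose inequality).** *Let $(M^4,g)$ be any oriented AE manifold with $b_1=b_+=0$ and $s\geq0$ whose mass is defined. Let $\omega$ be as above, and let $c=\sum\pm e_j$ with any choice of signs. There are bounded $J$-curves $C_\pm$, with $C_+-C_-$ dual to $c|_{M\setminus Z}$, such that $D=C_++C_-$ satisfies*
$$
\mathfrak m(g)\ge\frac1{3\pi}\operatorname{Area}(D).
$$
*Moreover,*
$$
\mathfrak m(g)\ge\frac1{3\pi}\sum_j|\langle e_j,[\omega]\rangle| .
$$
*In either inequality, equality holds if and only if $(g,\omega)$ is scalar-flat Kähler. If $\omega$ is transverse and $M$ is not diffeomorphic to $\mathbb R^4$, then $D\neq0$.*

In higher dimensions (2) does not extend to almost Kähler metrics, even if $D$ is allowed to be an arbitrary cycle in the canonical class.

**Theorem E.** *For every $m\ge3$, the blow-up of $\mathbb C^m$ at a point carries scalar-flat almost Kähler AE metrics $g$, whose mass is defined, with*
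$$
\mathfrak m(g)<\kappa_mV(g).
$$
*Here $V(g)$ is the infimum of the volumes, counted with multiplicity, of compact integral cycles Poincaré dual to $-c_1$.*

Theorem B builds on three earlier ideas:

* LeBrun's use of symplectic caps [L2];
* his inequality $\int sf\le4\pi c_1\cdot[\omega]$ on closed 4-manifolds [L1];
* Taubes's existence theorem for pseudoholomorphic curves associated with harmonic 2-forms [T2].

The key point is that the end can be capped so that $\omega$ stays exactly harmonic and the cap contributes exactly the mass.

## 2. Proof of Theorem A

**Lemma 1.** *A bounded form $\omega$ with $\Delta_H\omega=0$ on an ALE end of order $\tau\in(0,n-2)$ equals a $\Gamma$-invariant constant form plus $O_\infty(r^{-\tau})$.*

*Proof.* Lift to $\mathbb R^n\setminus B$. Interior elliptic estimates on rescaled annuli give $\omega=O_\infty(1)$. If $\Delta_0$ is the componentwise Euclidean Laplacian, the equation reads
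$$
\Delta_0\omega=O_\infty(r^{-\tau})\,\partial^2\omega+O_\infty(r^{-\tau-1})\,\partial\omega+O_\infty(r^{-\tau-2})\,\omega=O_\infty(r^{-\tau-2}).
$$
Let $\chi$ be a cut-off that vanishes near $B$ and equals 1 near infinity. Since $2<\tau+2<n$, the Newtonian potential $v$ solving $\Delta_0v=\Delta_0(\chi\omega)$ is $O(r^{-\tau})$. Interior estimates improve this to $O_\infty(r^{-\tau})$.

The components of $\chi\omega-v$ are bounded harmonic functions on $\mathbb R^n$, so they are constant. This constant form is the limit of $\omega$, so it is $\Gamma$-invariant. ∎

The fundamental form of an almost Kähler metric has constant length. It is closed, and it is coclosed because $*\omega=\omega^{m-1}/(m-1)!$. So Lemma 1 applies. The limit is the fundamental form of a $\Gamma$-invariant orthogonal complex structure on $\mathbb R^n$. This proves the decay assertions of Theorem A.

If $\tau>m-1$, then $|\nabla J|^2=O(r^{-2\tau-2})$ is integrable, and (1) follows from [G]. We give a direct proof as well, since we later need the boundary computation without assuming $s\in L^1$.

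Let $\rho$ be the Ricci form of the Hermitian connection $\nabla-\frac12J\nabla J$. It represents $2\pi c_1(J)$. In an orthonormal frame with $e_{2k}=Je_{2k-1}$, we have $\rho=d\theta$ with $\theta=-\sum_kg(\nabla e_{2k-1},e_{2k})$. Blair's pointwise identity for almost Kähler metrics [Bl] is
$$
2\rho\wedge\frac{\omega^{m-1}}{(m-1)!}=\Big(s+\tfrac12|\nabla\omega|^2\Big)dv. \tag{4}
$$

**Lemma 2.** *Let $(g,\omega)$ be almost Kähler on the end, with $g-\delta$ and $\omega-\omega_0$ both $O_\infty(r^{-\tau})$ and $\tau>m-1$. For any primitive $\theta$ of $\rho$ on the end,*
$$
U_R(g)=2\int_{S_R}\theta\wedge\frac{\omega^{m-1}}{(m-1)!}+o(1).
$$

*Proof.* Work on the cover of the end. Two primitives differ by an exact form, so the integral does not depend on $\theta$. We use the primitive given by the unitary frame obtained from the coordinate frame by Gram–Schmidt.

Write $\equiv$ for equality modulo $O(r^{-2\tau-1})$. Such errors contribute $o(1)$ on $S_R$. As matrices, write $g=1+h$ and $\omega=I+\beta$, where $I$ is the matrix of $\omega_0$. Primes and double primes denote the parts of a matrix that commute and anticommute with $I$. Put $(\operatorname{div}A)_b=\partial_aA_{ab}$.

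To first order, $e_a=\partial_a+(k_{ab}-\frac12h_{ab})\partial_b$ with $k$ skew. Hence
$$
g(\nabla_ce_a,e_b)\equiv\tfrac12(\partial_ah_{bc}-\partial_bh_{ac})+\partial_ck_{ab}.
$$
Up to an exact form, it follows that $\theta_c\equiv-\frac12I_{ab}\partial_ah_{bc}$. The integral of $\theta\wedge\omega_0^{m-1}/(m-1)!$ is the flux of the vector field $V_d=I_{dc}\theta_c$. Dropping the exact part of $\theta$, we get
$$
2V\equiv-\operatorname{div}(IhI^T)=\operatorname{div}h-2\operatorname{div}h'.
$$

The relation $(g^{-1}\omega)^2=-1$ gives $\beta'=h'I$ to first order. Therefore, to first order,
$$
\sqrt{\det g}\;g^{-1}\omega g^{-1}=I+\tfrac12(\operatorname{tr}h)I+\beta''-h'I .
$$
The left side is divergence-free because $\omega$ is coclosed. Multiplying on the right by $-I$ gives $2\operatorname{div}h'\equiv\nabla\operatorname{tr}h-2\operatorname{div}(\beta''I)$. Thus
$$
2V\equiv\operatorname{div}h-\nabla\operatorname{tr}h+2\operatorname{div}(\beta''I).
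$$
The matrix $\beta''I$ is skew, so its divergence has zero flux by Stokes' theorem. ∎

Suppose a closed form $\gamma$ represents $2\pi c$ and equals $d\theta$ near infinity. Then $\gamma-d(\chi\theta)$ is a compactly supported representative. For closed $\omega$ and large $R$, this gives
$$
2\pi\langle c,[\omega]^{m-1}\rangle=\int_{M_R}\gamma\wedge\omega^{m-1}-\int_{S_R}\theta\wedge\omega^{m-1}. \tag{5}
$$
Take $\gamma=\rho$, apply (4) and Lemma 2, and let $R\to\infty$. This gives (1) and completes the proof of Theorem A. ∎

## 3. An identity on closed 4-manifolds

The definitions of $Z,f,\hat g,J,Q$ make sense for any closed self-dual form on an oriented Riemannian 4-manifold. In §§3–4, $\rho$ is the Hermitian Ricci form of $(\hat g,J)$.

**Lemma 3.** *Off $Z$ we have $\;Q\,dv=2\rho\wedge\omega+3\,\Delta f\,dv$.*

*Proof.* The Weitzenböck formula $\nabla^*\nabla\omega-2W_+(\omega)+\frac s3\omega=0$ holds for both $g$ and $\hat g$. The function $W_+(\omega,\omega)$ is multiplied by $f^{-3}$ on passing to $\hat g$. Pairing with $\omega$ therefore gives
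$$
\Delta(f^2)=|\nabla\omega|^2-2W_+(\omega,\omega)+\tfrac23sf^2,\qquad 
0=|\hat\nabla\omega|_{\hat g}^2-2f^{-3}W_+(\omega,\omega)+\tfrac23\hat s .
$$
The conformal change formula for scalar curvature is
$$
f^2\hat s=sf-3\Delta f+\frac{3|df|^2}{2f}.
$$
Eliminating $W_+$ gives $f^3|\hat\nabla\omega|^2_{\hat g}=|\nabla\omega|^2-3|df|^2$. Hence
$$
f^2\Big(\hat s+\tfrac12|\hat\nabla\omega|_{\hat g}^2\Big)=Q-3\Delta f .
$$
Now apply (4) to $\hat g$, whose volume form is $f^2dv$. ∎

We use two published results. Let $X$ be a closed oriented Riemannian 4-manifold with $b_+>1$, and let $\Omega\not\equiv0$ be a closed self-dual form on $X$.

**(T)** [T2, Theorem 2.2 and (2.4)]. Suppose $\Omega$ is transverse, so that $Z$ is a finite union of circles. Let $\mathfrak s$ be a spin$^c$ structure with nonzero Seiberg–Witten invariant. Then there is a properly embedded $J$-holomorphic subvariety of $X\setminus Z$ on which $\Omega$ has finite integral. Its irreducible components $C_a$ carry positive integers $n_a$ such that $2\sum n_a[C_a]$ is dual to $c_1(\mathfrak s)-c_1(J)$.

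**(H)** [Ho, L1]; see also [T2, §2f]. Every pair consisting of a metric and a nonzero closed self-dual form on $X$ is a $C^\infty$ limit of such pairs in which the form is transverse.

**Proposition 4.** *Let $X$ and $\Omega$ be as above, and let $\mathfrak s$ have nonzero Seiberg–Witten invariant. There is a $J$-curve $C$ in $X\setminus Z$, dual to $\frac12(c_1(\mathfrak s)-c_1(J))$, with*
$$
\int_XQ\,dv+8\pi\operatorname{Area}(C)\le4\pi\,c_1(\mathfrak s)\cdot[\Omega]. \tag{6}
$$
*Equality holds if $\Omega$ is transverse.*

*Proof. The transverse case.* Let $\sigma$ be the distance to $Z$. Near $Z$ we have $f\asymp\sigma$, $|df|=O(1)$, and $|\nabla^kJ|+|\nabla^k\log f|=O(\sigma^{-k})$ for $k=1,2$. Consequently $|\rho|=O(\sigma^{-2})$, while $Q$ and $\Delta f$ are $O(\sigma^{-1})$ and hence integrable.

The hypersurface $\{\sigma=\varepsilon\}$ has volume $O(\varepsilon^2)$, so $\int_X\Delta f\,dv=0$. Lemma 3 now gives
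$$
\int_XQ\,dv=2\int_{X\setminus Z}\rho\wedge\Omega .
$$

The radial homotopy operator in a tubular neighbourhood of $Z$ gives $\Omega=d\lambda$ there, with $|\lambda|=O(\sigma^2)$. Choose cut-offs $\chi_\varepsilon$ equal to 1 for $\sigma\le\varepsilon$ and to 0 for $\sigma\ge2\varepsilon$, with $|d\chi_\varepsilon|=O(1/\varepsilon)$. Set
$$
\Omega_\varepsilon=\Omega-d(\chi_\varepsilon\lambda).
$$
These forms are cohomologous to $\Omega$ on $X$, and they all define the same class in $H^2_c(X\setminus Z)$. They satisfy $|\Omega_\varepsilon|\le Kf$ with $K$ independent of $\varepsilon$, and they converge to $\Omega$ pointwise off $Z$.

Take the subvariety given by (T). By Stokes' theorem and dominated convergence,
$$
\int_{C_a}\Omega_\varepsilon=\int_{C_a}\Omega>0
$$
for each $a$. So every component meets the compact set $\operatorname{supp}\Omega_\varepsilon\subset X\setminus Z$, and by properness there are only finitely many components. For $C=\sum n_aC_a$, duality gives
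$$
2\operatorname{Area}(C)=2\int_C\Omega_\varepsilon=c_1(\mathfrak s)\cdot[\Omega]-\frac1{2\pi}\int\rho\wedge\Omega_\varepsilon .
$$
Let $\varepsilon\to0$. Since $f|\rho|$ is integrable, we obtain equality in (6).

*The general case.* Use (H) to choose transverse pairs converging to the given pair. Denote their data by a subscript $k$.

Since $\int Q_k\ge\int s_kf_k$ is bounded below, the areas of the curves $C_k$ are bounded. On compact subsets of $X\setminus Z$, the almost Kähler structures converge smoothly. By Federer–Fleming compactness, a subsequence of the $C_k$ converges in $X\setminus Z$ to a closed integer-multiplicity current $C$.

Let $\|C\|$ denote the mass measure in the almost Kähler metric. For $0\le\varphi\in C_c^\infty(X\setminus Z)$,
$$
C(\varphi\Omega)=\lim C_k(\varphi\Omega_k)=\lim\|C_k\|(\varphi)\ge\|C\|(\varphi).
$$
By Wirtinger's inequality, $C$ is a $J$-curve, and $\operatorname{Area}(C)\le\liminf\operatorname{Area}(C_k)$.

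Duality passes to the limit, because $J_k$ is homotopic to $J$ on any given compact subset of $X\setminus Z$ for large $k$. Finally, $s_kf_k\to sf$ uniformly, and Fatou's lemma applies to the nonnegative gradient terms in $Q_k$. This proves (6). ∎

## 4. Proof of Theorem B

Throughout this section $1<\tau<2$.

### 4.1. The harmonic form

Choose a closed 2-form $\omega_1$ equal to $\omega_0$ near infinity, by cutting off a primitive of $\omega_0$. Its self-dual part satisfies $\omega_1^+-\omega_0=O_\infty(r^{-\tau})$.

The Euclidean Laplacian on $\mathbb R^4$ has no exceptional weights in $(-2,0)$. By the weighted Fredholm theory of [LM], the image of
$$
\Delta_H:C^{2,\alpha}_{-\tau}(\Lambda^+)\to C^{0,\alpha}_{-\tau-2}(\Lambda^+)
$$
is the annihilator of the harmonic self-dual forms $\eta=O(r^{\tau-2})$.

Any such $\eta$ is $O_\infty(r^{-\tau})$ by Lemma 1. Integration by parts shows first that $d\eta=0$, and then that $\int\langle\Delta_H\omega_1^+,\eta\rangle=0$. In both cases the boundary terms are $O(R^{2-2\tau})$ and tend to zero. So $\omega_1^+$ can be corrected to a harmonic self-dual form $\omega$ tending to $\omega_0$. By Lemma 1, every such form satisfies $\omega-\omega_0=O_\infty(r^{-\tau})$.

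It remains to show that $\omega$ is closed. Put $\beta=d^*\omega=-*d\omega$. Since $0=\Delta_H\omega=2(d\beta)^+$,
$$
\int|d\beta|^2=-\lim_{R\to\infty}\int_{S_R}\beta\wedge d\beta=0 .
$$
Thus $\beta$ is closed, and
$$
\int_{M_R}|\beta|^2=\pm\int_{S_R}\beta\wedge(\omega-\omega_1)=O(R^{2-2\tau}).
$$
Hence $d\omega=0$.

### 4.2. A cap

There is a closed symplectic 4-orbifold $(P,\omega_P)$ with $b_+(P)>1$ that is smooth away from one point $p$, where $p$ has a neighbourhood symplectomorphic to $(B_4/\Gamma,\omega_0)$. Here $B_t$ is the ball of radius $t$.

To construct it, resolve all singularities of $\mathbb{CP}^2/\Gamma$ other than the image $p_0$ of $0\in\mathbb C^2$. Let $H$ be an ample line bundle on the resulting projective surface. For large $k$, take the double cover branched along a smooth curve in $|2kH|$ that avoids $p_0$. If $\Gamma\ne1$, resolve one of the two preimages of $p_0$.

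The canonical sheaf of the double cover is the pull-back of $K+kH$, which has sections for large $k$. So the resulting Kähler orbifold has $b_+\ge3$. The equivariant Darboux theorem and a rescaling give the required neighbourhood.

Fix an $\omega_P$-compatible pair $(J_P,g_P)$ that is standard on $B_3/\Gamma$. Put $P'=P\setminus(B_{1/4}/\Gamma)$. For large $R$, form the closed manifold
$$
X=M_{3R}\cup P',
$$
identifying $x$ with $y=x/R$ on the annulus $A=\{\frac14\le|y|\le3\}/\Gamma$.

Then $X=X_W\#N$, where $X_W$ is symplectic: its form is that of $W$ glued to $R^2\omega_P$. Also $b_+(X_W)>1$.

The canonical spin$^c$ structure of $X_W$ has Seiberg–Witten invariant $\pm1$ [T1]. The invariant stays nonzero under connected sum with a spin$^c$ manifold $N$ having $b_1=b_+=0$ and $c_1^2=-b_2(N)$; this is the generalized blow-up formula of [KMT]. So $X$ has a spin$^c$ structure $\mathfrak s$ with nonzero invariant whose real Chern class restricts to $c$ on $M_{3R}$ and to $c_1(J_P)$ on $P'$.

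### 4.3. Extending the metric and the form

As $R\to\infty$, we have $R^{-2}g\to\delta$ and $R^{-2}\omega\to\omega_0$ in $C^\infty(A)$. Since $H^2(A;\mathbb R)=0$, we can write $R^{-2}\omega=\omega_0+d\lambda_R$ with $\lambda_R\to0$ in $C^\infty(A)$.

Fix a cut-off $\chi$ equal to 1 for $|y|\le\frac32$ and to 0 for $|y|\ge2$. Define a closed form on $X$ by
$$
\Omega=\omega\ \text{ on }M_R,\qquad \Omega=R^2\big(\omega_P+d(\chi\lambda_R)\big)\ \text{ on }P'.
$$
For large $R$ it is nondegenerate on $P'$.

Polar decomposition of $\Omega$ with respect to the metric $\chi R^{-2}\hat g+(1-\chi)g_P$ gives an $\Omega$-compatible almost complex structure on $P'$. It agrees with $J$ where $\chi=1$, and we again call it $J$. Define
$$
g_X=g\ \text{ on }M_R,\qquad g_X=(\chi f+1-\chi)^{-1}\,\Omega(\cdot,J\cdot)\ \text{ on }P'.
$$
Then $\Omega$ is closed and $g_X$-self-dual, and its zero set is $Z$. Moreover,
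$$
(R^{-2}\Omega,J)\to(\omega_P,J_P)\quad\text{in }C^\infty(P')\text{ as }R\to\infty. \tag{7}
$$

Proposition 4 applied to $(X,g_X,\Omega)$ shows that $Q$ is integrable on $M_R$. It is integrable on the end of $M$ because $s\in L^1$ and $|\nabla\omega|^2=O(r^{-2\tau-2})$.

### 4.4. The cap contributes the mass

Set $\Lambda_R=4\pi c_1(\mathfrak s)\cdot[\Omega]-\int_XQ\,dv$. We claim that for all large $R$,
$$
\Lambda_R=12\pi^2\mathfrak m(g)+4\pi\langle c,[\omega]\rangle-\int_MQ\,dv. \tag{8}
$$

On the end of $M$, write $\rho=d\theta$. Choose a representative $\gamma$ of $2\pi c$ that equals $\rho$ near infinity.

The form $\gamma$ on $M_R$ and the Hermitian Ricci form of $(\Omega,J)$ on $P'$ glue to a closed form on $X$. Since $H^1(A;\mathbb R)=0$, Mayer–Vietoris shows that it represents $2\pi c_1(\mathfrak s)$. With $Y=X\setminus M_R$, equation (5) gives
$$
4\pi c_1(\mathfrak s)\cdot[\Omega]=4\pi\langle c,[\omega]\rangle+2\int_{S_R}\theta\wedge\omega+2\int_Y\rho\wedge\Omega .
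$$
Let $\nu$ be the unit normal pointing out of $M_R$. Lemma 3 gives
$$
\int_YQ\,dv=2\int_Y\rho\wedge\Omega-3\int_{S_R}\partial_\nu f .
$$
The integrals over $Y$ cancel in $\Lambda_R$, leaving
$$
\Lambda_R=4\pi\langle c,[\omega]\rangle-\int_{M_R}Q\,dv+2\int_{S_R}\theta\wedge\omega+3\int_{S_R}\partial_\nu f .
$$
By Lemma 3 on the end of $M$, this expression is independent of $R$.

Since $\hat g=g+(f-1)\delta+O_\infty(r^{-2\tau})$, Lemma 2 applied to $(\hat g,\omega)$ yields
$$
2\int_{S_R}\theta\wedge\omega=U_R(\hat g)+o(1)=U_R(g)-3\int_{S_R}\partial_\nu f+o(1).
$$
As $U_R(g)\to12\pi^2\mathfrak m(g)$, letting $R\to\infty$ proves (8).

### 4.5. The curve lies in $M$

Proposition 4 gives a $J$-curve $C$ in $X\setminus Z$ with $8\pi\operatorname{Area}(C)\le\Lambda_R$, and equality holds if $\omega$ is transverse. By (8), this area bound is independent of $R$.

The curve is calibrated by $\Omega$. By (7) and the monotonicity formula, there is $a>0$, independent of $R$, such that every $J$-curve meeting $X\setminus M_{R/2}$ has area at least $aR^2$. For large $R$, therefore, $C\subset M_{R/2}$.

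The inclusion $\operatorname{int}M_R\setminus Z\subset M\setminus Z$ is a homotopy equivalence. So $C$ is dual to $\frac12(c-c_1(J))$ on $M\setminus Z$. Now (3) and its equality case follow from (8).

For the last assertion of the theorem, fix $R$ and use (H) to approximate $(g_X,\Omega)$ by transverse pairs $(g_k,\Omega_k)$. On $\{R/2\le r\le R\}$, write $\Omega_k=\omega+d\lambda_k$ with $\lambda_k\to0$. Cut off $\lambda_k$ across this annulus, and interpolate the metrics as in §4.3. The resulting transverse pairs on $M$ equal $(g_k,\Omega_k)$ on $M_{R/2}$, equal $(g,\omega)$ outside $M_R$, and converge smoothly to $(g,\omega)$. ∎

## 5. The corollaries

*Proof of Corollary C.* Since $Q\ge0$, the inequality follows from (3).

Equality forces $Q=0$ and $C=0$. Then $\omega$ is parallel on $\{f>0\}$. The component of this set containing the end has $f\equiv1$, so it is both open and closed in $M$. Thus $Z=\emptyset$, $\nabla\omega=0$ and $s=0$. Since $C=0$, we also have $c=c_1(J)$. The converse follows from (1). ∎

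*Proof of Corollary D.* Here $M=\mathbb C^2\#N$ with $b_1(N)=b_+(N)=0$, so both $(M,c)$ and $(M,-c)$ are admissible. Let $C_\pm$ be the curves that Theorem B gives for $\pm c$. Their difference is dual to $c|_{M\setminus Z}$. Averaging the two instances of (3) gives
$$
\mathfrak m(g)\ge\frac1{12\pi^2}\int_MQ\,dv+\frac1{3\pi}\operatorname{Area}(D),
$$
with equality if $\omega$ is transverse. As shown above, $Q\equiv0$ exactly when $(g,\omega)$ is scalar-flat Kähler. This proves the first inequality and its equality case.

The second inequality is Corollary C for the best choice of signs, and equality forces $(g,\omega)$ to be scalar-flat Kähler.

Conversely, suppose $(g,\omega)$ is scalar-flat Kähler. Capping the end with $\mathbb{CP}^2$ gives an almost complex structure on $\mathbb{CP}^2\#N$, so $9+c_1(J)^2=9-b_2(N)$. The coordinates of the characteristic class $c_1(J)$ in the basis $e_j$ are odd, so they are all $\pm1$. Equality now follows from (1).

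Finally, suppose $\omega$ is transverse and $D=0$. Then $c_1(J)=c=-c$ on $M\setminus Z$, so these classes vanish there. But $c_1(J)$ is $\pm2$ on a linking sphere of $Z$ [T2, Lemma 2.1]. Hence $Z=\emptyset$, and then $b_2(M)=0$. The cut-off of §4.3 makes $M$ a minimal symplectic manifold that is standard at infinity. By the Gromov–McDuff theorem [Mc], it is diffeomorphic to $\mathbb R^4$. ∎

## 6. Proof of Theorem E

Let $M$ be the blow-up of $\mathbb C^m$ at the origin, with $m\ge3$. Let $E$ be the exceptional divisor, so that $-c_1$ is dual to $(m-1)E$. Let $(g_0,J_0,\omega)$ be the Burns–Simanca metric, which is scalar-flat Kähler with $g_0-\delta=O_\infty(r^{2-2m})$. Put
$$
\Phi=\frac{\omega^{m-1}}{(m-1)!},\qquad V_0=(m-1)\int_E\Phi .
$$

For a function $\phi$, let $\mathcal H\phi$ be the $J_0$-antilinear part of its Hessian. The operator $L=\operatorname{div}\operatorname{div}\mathcal H$ is a constant multiple of the Lichnerowicz operator. It is known that
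$$
L:C^{4,\alpha}_\mu\to C^{0,\alpha}_{\mu-4}
$$
is an isomorphism for $4-2m<\mu<0$; see [AP] and [Sz, Chapter 8]. Fix $\mu\in(4-2m,3-m)$.

We shall deform $J_0$ so that the least volume in the canonical class rises faster than the mass.

### Step 1: scalar-flat deformations

Let $a$ be a smooth, compactly supported, symmetric, $J_0$-antilinear endomorphism field. For $b=ta+\mathcal H\phi$, the structure $J_0e^b$ is $\omega$-compatible, with metric $g_0(e^b\cdot,\cdot)$.

The tensor $b$ is trace-free and orthogonal to the Ricci tensor of $g_0$. So the linearized scalar curvature is $\operatorname{div}\operatorname{div}b$. The implicit function theorem gives a smooth path $\phi_t\in C^{4,\alpha}_\mu$, with $\phi_0=0$, for which the resulting almost Kähler structure $(g_t,J_t,\omega)$ is scalar-flat.

The equation for $\phi_t$ is quasilinear and elliptic. Rescaled Schauder estimates show that $g_t$ is smooth and AE of order $2-\mu>m-1$. At $t=0$,
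$$
\dot J=J_0a+J_0\mathcal H\dot\phi=J_0a+\mathcal L_vJ_0,\qquad v=\tfrac12\nabla\dot\phi .
$$

For an almost Kähler metric, $|\nabla\omega|^2$ is a universal multiple of the squared norm of the Nijenhuis tensor. The linearized Nijenhuis tensor vanishes on $\mathcal L_vJ_0$, and on $J_0a$ it is bounded by a constant times $|\nabla a|$. The remainder is $O(t^2)$ in $C^0_{\mu-3}\subset L^2$. Therefore (1) gives
$$
\mathfrak m(g_t)/\kappa_m\le V_0+K\,t^2\|\nabla a\|_{L^2}^2+o(t^2), \tag{9}
$$
where $K$ depends only on $m$.

### Step 2: the choice of $a$

Let $\xi$ be a compactly supported $(m,m-3)$-form, and put $\Psi=\operatorname{Re}d\xi$. Write $J^*\Psi=\Psi(J\cdot,\dots,J\cdot)$. Since $d\xi$ has type $(m,m-2)$, we have $J_0^*\Psi=-\Psi$. So for any smooth path of almost complex structures starting at $J_0$,
$$
\Psi+J_t^*\Psi=t\,\Theta(\dot J)+O(t^2),
$$
where $\Theta$ is pointwise linear in $\dot J$. Define $\ell(\dot J)=\int_E\Theta(\dot J)$.

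First, $\ell(\mathcal L_vJ_0)=0$ for every vector field $v$. To see this, let $\varphi_t$ be the flow of $v$. The submanifold $E_t=\varphi_t^{-1}(E)$ is complex for $\varphi_t^*J_0$, so
$$
\int_{E_t}\big(\Psi+(\varphi_t^*J_0)^*\Psi\big)=2\int_{E_t}\Psi=0 .
$$
Divide by $t$ and let $t\to0$.

Second, $\ell$ is nonzero for a suitable $\xi$. Take holomorphic coordinates centred at a point $p\in E$, unitary at $p$, with $E=\{z_m=0\}$. Near $p$ let
$$
\xi=\zeta\,\bar z_2\,dz_1\wedge\dots\wedge dz_m\wedge d\bar z_3\wedge\dots\wedge d\bar z_{m-1},\qquad\zeta\in\mathbb C,
$$
with no $d\bar z$ factors when $m=3$. Let $a_*$ be a symmetric antilinear field given at $p$ by
$$
(w_1,\dots,w_m)\mapsto(\bar w_m,0,\dots,0,\bar w_1).
$$
Evaluate the derivative of $J_t^*d\xi$ in the direction $J_0a_*$ on $(\partial_1,\dots,\partial_{m-1},\partial_{\bar1},\dots,\partial_{\overline{m-1}})$ at $p$. Exactly one term is nonzero, namely the one in which $\partial_{\bar1}$ is replaced by a multiple of $\partial_m$. So for suitable $\zeta$, the form $\Theta(J_0a_*)$ is nonzero on $T_pE$. After multiplying $a_*$ by a bump function and a constant, we may assume $\ell(J_0a_*)=1$.

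Now fix $\Psi$ and $a_*$. Because $E$ has real codimension two, there are logarithmic cut-offs that equal 1 near $E$ and have arbitrarily small $W^{1,2}$ norm. Multiplying $a_*$ by such a cut-off, we obtain $a$ with
$$
\ell(J_0a)=1,\qquad 2\sup|\Psi|_{g_0}\sqrt{KV_0}\,\|\nabla a\|_{L^2}<m-1. \tag{10}
$$
The path of Step 1 for this $a$ has $\ell(\dot J)=1$.

### Step 3: the volume of canonical cycles

We claim that $\mathfrak m(g_t)<\kappa_mV(g_t)$ for all small $t>0$. Suppose this fails along a sequence $t\downarrow0$.

Choose compact integral cycles $T_t$ homologous to $(m-1)E$ with $\operatorname{vol}_{g_t}(T_t)\le V(g_t)+t^3$. Since $T_t(\Phi)=V_0$, Wirtinger's inequality and (9) give
$$
0\le\epsilon_t:=\operatorname{vol}_{g_t}(T_t)-V_0\le Kt^2\|\nabla a\|_{L^2}^2+o(t^2). \tag{11}
$$

A subsequence of the $T_t$ converges weakly to a closed current $T$ of finite mass. Since $\epsilon_t\to0$, lower semicontinuity of mass gives $T(\varphi\Phi)\ge\|T\|(\varphi)$ for all $0\le\varphi\in C_c^\infty(M)$. So $T$ is a positive current for $J_0$.

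The push-forward of $T$ to $\mathbb C^m$ is closed and positive, with positive dimension and finite mass. It vanishes by Lelong's monotonicity formula. Thus $T$ is supported on $E$, and the constancy theorem makes it a multiple of $E$. Pairing with the $(m-1)$-st power of a Thom form of $E$ shows that $T=(m-1)E$.

Let $w$ be a unit simple $(2m-2)$-vector for $g_t$. Passing to its normal 2-plane shows that $\langle w,J_tw\rangle=\Phi(w)^2$. Hence
$$
|J_tw-w|^2=2\big(1-\Phi(w)^2\big)\le4\big(1-\Phi(w)\big).
$$
Since $\Psi$ is exact, $T_t(\Psi)=0$. The Cauchy–Schwarz inequality then gives
$$
|T_t(\Psi+J_t^*\Psi)|=|T_t(J_t^*\Psi-\Psi)|\le2\sup|\Psi|_{g_t}\sqrt{\epsilon_t\,(V_0+\epsilon_t)} .
$$
Divide by $t$ and let $t\to0$. The left side tends to $(m-1)\ell(\dot J)=m-1$. By (11), the upper limit of the right side is at most $2\sup|\Psi|_{g_0}\sqrt{KV_0}\,\|\nabla a\|_{L^2}$. This contradicts (10). ∎
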